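# Iterated cables of knots with nonvanishing signature

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that if the Levine–Tristram signature function of a knot has a jump, then its iterated cables are linearly independent in the topological concordance group. The knot need not be fibered, and the cabling parameters are unrestricted. For the cables of such a knot, this gives unconditionally the kind of independence that Hom and Park deduced for tight fibered knots from the slice–ribbon conjecture.

## 1. Introduction

The slice–ribbon conjecture predicts that a knot bounding a smooth disk in $B^4$ also bounds a ribbon disk. Cable knots have long been used to test it. Building on Casson and Gordon [CG83], Miyazaki [Miy94] determined which connected sums of iterated torus knots are ribbon, and Baker [Bak16] did the same for tight fibered knots. Hom and Park [HP25] treated iterated cables of tight fibered knots. They concluded that these are linearly independent in the smooth concordance group unless the conjecture fails.

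Proving such independence outright is harder, and abelian invariants cannot do it. Write $K_{p,q}$ for the $(p,q)$-cable of $K$, where $p\ge2$ is the winding number. By Livingston and Melvin [LM83], the knot
$$P(K,J,p,q_1,q_2)=K_{p,q_1}\,\#\,{-K_{p,q_2}}\,\#\,J_{p,q_2}\,\#\,{-J_{p,q_1}}$$
is always algebraically slice.

The closest unconditional results known to us concern special companions or special parameters. Hedden, Kirk and Livingston [HKL12] and Conway, Kim and Politarczyk [CKP23] treat certain families of iterated torus knots. Zhang [Zha23] treats certain 2-cables of L-space knots. Davis, Park and Ray [DPR18] construct knots whose $(p,1)$-cables are independent. Signature constraints on a single pair of concordant cables appear in [HP26, Appendix A].

Let $\mathbf a=((p_1,q_1),\dots,(p_m,q_m))$, with $m\ge1$, be a sequence of cabling parameters. We write $K_{\mathbf a}$ for the corresponding *iterated cable*, with $(p_1,q_1)$ outermost. If $\bar{\mathbf a}$ is obtained by negating every $q_i$, then $-(K_{\mathbf a})=(-K)_{\bar{\mathbf a}}$. We say that $K$ has *nonvanishing signature* if its Levine–Tristram signature function has a jump. This is equivalent to having infinite order in the algebraic concordance group, and it holds for every nontrivial positive knot.

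**Theorem 1.1.** *If $K$ has nonvanishing signature, then the knots $K_{\mathbf a}$, one for each sequence $\mathbf a$, are linearly independent in the topological concordance group.*

Thus a connected sum of iterated cables of $K$ and their inverses is slice only when its summands cancel in pairs. In particular, all of these sums satisfy the slice–ribbon conjecture. The proof also excludes slice disks in integral homology balls.

Many companions can be treated at once. Call a jump of the signature function *irrational* if it occurs at a point that is not a root of unity.

**Corollary 1.2.** *Let $\mathcal K$ be a set of knots, each with an irrational jump. Suppose that irrational jumps $\alpha,\beta$ of two different members never satisfy $\alpha^a=\beta^b$ with $a,b$ nonzero integers. Then the members of $\mathcal K$, together with all their iterated cables, are linearly independent in the topological concordance group modulo the subgroup generated by iterated torus knots.*

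For example, take the nonfibered twist knots with Alexander polynomials $\ell t^2-(2\ell-1)t+\ell$, for $\ell$ prime. Their roots are simple and lie on the unit circle. Every nonzero power of such a root fails to be integral exactly at the prime $\ell$.

**Corollary 1.3.** *Let $K$ have nonvanishing signature, let $U$ be the unknot, and let $q_1\ne q_2$ be coprime to $p$. The following algebraically slice knots have infinite order in the topological concordance group:*

1. *$P(K_{\mathbf a},K_{\mathbf b},p,q_1,q_2)$, for $\mathbf a\ne\mathbf b$;*
2. *$P(K,U,p,q_1,q_2)$.*

Hom and Park ask whether $K_{2,q}$ can be concordant to $T_{2,q}\,\#\,K_{2,-1}$ for a nontrivial L-space knot $K$ and some $q<-1$. By (2), this cannot happen for any knot with nonvanishing signature.

We make two remarks. First, our results have limits. They say nothing about companions with vanishing signature, and they do not separate two different companions with the same signature function. So they do not recover all of [HP25, Corollary 1.2].

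Second, we describe the method. We use the von Neumann $\rho$-invariants of Cochran, Orr and Teichner [COT03], for a quotient of the slice disk group whose commutator subgroup is two-step nilpotent. Nothing is known about the contribution of $K$ to these invariants. We cancel it by comparing two quotients that differ only in whether one longitude is killed. The difference is a sum of slopes of Seifert fibers, and an argument with the algebra of operators preserving a metabolizer determines which slopes occur. One case remains, in which a cable space might be concealed inside the exterior of $K$. We exclude it by gluing many copies of the slice disk exterior together.

**Organization.** Section 2 reviews signatures and $\rho$-invariants, and states a formula for the effect of killing a longitude. Section 3 studies longitudes in the nilpotent quotient. Section 4 proves the main theorem and its corollaries. Section 5 proves the formula.

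## 2. Background on signatures and $\rho$-invariants

Homology has rational coefficients unless otherwise stated.

Let $V$ be a finite-dimensional rational vector space with a nondegenerate skew form $\omega$ and an isometry $t$. For $\zeta\in S^1$, let $\delta_V(\zeta)$ be the signature of $\sqrt{-1}\,\omega(x,\bar y)$ on the generalized $\zeta$-eigenspace of $V\otimes\mathbb C$. This function is additive under orthogonal sums. If $C\subset V$ is invariant and $C^\perp\subset C$, then $\delta_{C/C^\perp}=\delta_V$. In particular, $\delta_V=0$ if $V$ has an invariant Lagrangian.

For a knot $K$, take $V$ to be the first cohomology of the infinite cyclic cover of its exterior, with the pairing of Milnor [Mil68]. The resulting function $\delta_K$ is half the jump of the signature function, up to a universal sign [Mat77]. We have $\delta_{-K}=-\delta_K$. Litherland [Lit79] proved that
$$\delta_{K_{p,q}}(\zeta)=\delta_K(\zeta^p)+\delta_{p,q}(\zeta),\tag{2.1}$$
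where $\delta_{p,q}=\delta_{T_{p,q}}$. For $q>0$, the function $\delta_{p,q}$ is supported on the points $e^{2\pi i(a/p+b/q)}$ with $0<a<p$ and $0<b<q$. Up to the universal sign, its value there is $1$ if $a/p+b/q<1$ and $-1$ otherwise.

This value equals
$$-2\big[\,((a/p))+((b/q))-((a/p+b/q))\,\big],$$
where $((x))$ is the sawtooth function, and the expression vanishes when $a=0$ or $b=0$. Put $\hat\delta(k)=\sum_\zeta\delta(\zeta)\zeta^k$. Let $\operatorname{ct}x=\cot\pi x$ for $x\notin\mathbb Z$, and $\operatorname{ct}x=0$ otherwise. Since $\sum_{a \bmod p}((a/p))e^{2\pi ika/p}=-\frac i2\operatorname{ct}\frac kp$, we obtain
$$\hat\delta_{p,q}(k)=c\Big(\mathbf 1_{q\mid k}\;q\operatorname{ct}\tfrac kp+\mathbf 1_{p\mid k}\;p\operatorname{ct}\tfrac kq-\operatorname{ct}\tfrac k{pq}\Big)\tag{2.2}$$
for a universal constant $c\neq0$. Both sides are odd in $q$, so this also holds for $q<0$. The $k$th coefficient of $\zeta\mapsto\delta(\zeta^p)$ is $p\,\hat\delta(k/p)$ if $p\mid k$, and zero otherwise.

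**Lemma 2.1.**

1. *If $\delta_K\ne0$ or $|q|>1$, then $\delta_{K_{p,q}}\ne0$.*
2. *Let $\delta\neq0$ be finitely supported, and let $\eta=\pm1$. Suppose that $pq=p'q'$, $p\le p'$ and*
$$\delta(\zeta^p)+\delta_{p,q}(\zeta)=\eta\,\delta(\zeta^{p'})+\delta_{p',q'}(\zeta).$$
*Then $(p,q)=(p',q')$ and $\eta=1$.*

*Proof.* (1) If $|q|=1$, this follows from (2.1). If $|q|>1$, the first Fourier coefficient is $-c\operatorname{ct}(1/pq)\ne0$.

(2) The claim is clear if $p=p'$, so suppose $p<p'$. Then $|q'|<|q|$. If $p\nmid q'$, comparing coefficients at $k=|q'|$ gives $\operatorname{ct}(q'/p')=0$. This is false because $p'\ge3$. Hence $q'=pd$ and $q=p'd$ for some integer $d$, and $p,p'$ are coprime.

If $|d|=1$, the two torus knots agree, so $\delta(\zeta^p)=\eta\,\delta(\zeta^{p'})$. This is impossible, since the two supports have different sizes. If $|d|>1$, the coefficients at $k=p$ and $k=p'$ give
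$$\hat\delta(1)=-c\operatorname{ct}(p/q),\qquad \eta\,\hat\delta(1)=-c\operatorname{ct}(p'/q').$$
Thus $p/q\equiv\eta p'/q'\pmod 1$. This forces $|q|=|q'|$, a contradiction. ∎

For a closed oriented 3-manifold $Y$ and a homomorphism $\psi$ from $\pi_1Y$ to a countable group, let $\rho(Y,\psi)$ be the Cheeger–Gromov invariant. We use the following facts; see [COT03, Section 5] and [CW03].

- **(R1)** The number $\rho(Y,\psi)$ depends only on $\ker\psi$, and it changes sign with the orientation of $Y$.
- **(R2)** If $\psi$ is defined on a compact oriented topological 4-manifold $N$, then $\rho(\partial N,\psi)=\sigma^{(2)}(N,\psi)-\sigma(N)$. The term $\sigma^{(2)}$ is zero if the $L^2$-Betti numbers of $N$ vanish relative to some union of boundary components, possibly empty.

Now let $Y$ be connected, with a homomorphism $\phi\colon\pi_1Y\to\mathbb Z$. Suppose that $Y$ is cut along tori into pieces of two kinds:

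- *product pieces* $\Sigma\times S^1$, where $\phi$ vanishes on $\pi_1\Sigma$ and is $1$ on the fiber;
- *leaves*, which are arbitrary manifolds with a single boundary torus, each adjacent to a product piece.

On each torus $T$, let $\lambda_T$ generate the kernel of $\phi$. Suppose both sides of $T$ are product pieces, with fibers $h$ and $h'$. Orient $\lambda_T$ so that $(h,\lambda_T)$ is a positive basis for the boundary of the first piece. The *twist* $k(T)$ is defined by $h=h'+k(T)\lambda_T$. It does not depend on the order of the two sides.

**Proposition 2.2.** *Let $\psi\colon\pi_1Y\to\Lambda$ be a homomorphism to a countable torsion-free group over which $\phi$ factors. Let $C\subset\ker\phi$ be a normal subgroup of $\Lambda$ with torsion-free quotient, and let $\psi'$ be the induced map to $\Lambda/C$. If the image of each leaf group meets $C$ trivially, then*
$$\rho(Y,\psi)-\rho(Y,\psi')=\kappa\sum_T k(T).$$
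*The sum is over the tori between product pieces with $\psi(\lambda_T)\in C\smallsetminus\{1\}$, and $\kappa=\pm\frac13$ is a universal constant.*

## 3. Longitudes in a nilpotent quotient

Let $W$ be a compact connected oriented topological 4-manifold with connected boundary $M$. Let $\phi\colon\pi_1W\to\mathbb Z$ be surjective on $\pi_1M$. Let $X$ be the corresponding infinite cyclic cover, with boundary $\widetilde M$ and deck transformation $t$. We call $(W,\phi)$ *admissible* if:

- **(A1)** $H_*(X)$ is finite-dimensional;
- **(A2)** no eigenvalue of $t$ on $H_2(X)$ is a root of unity whose order is $1$ or a prime power.

The exterior of a slice disk in an integral homology ball is admissible. Indeed, (A1) holds and the cyclic covers of prime power order are rational homology circles [CG86], so (A2) follows from the Wang sequence. Throughout this section, $(W,\phi)$ is admissible.

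**The quotient.** Let $G=\pi_1X$, and let $G_2$ be the kernel of $G\to H_1(X)$. Let $G_3$ consist of the elements of $G_2$ that have finite order modulo $[G,G_2]$. Set
$$\Gamma=\pi_1W/G_3,\qquad Z=(G_2/G_3)\otimes\mathbb Q.$$
The five-term exact sequence of $G\to G/G_2$ gives a $t$-equivariant exact sequence
$$H_2(X)\longrightarrow\textstyle\bigwedge^2H_1(X)\longrightarrow Z\longrightarrow0,\tag{3.1}$$
in which $a\wedge b$ maps to the commutator $[a,b]$.

**The algebra.** By Milnor duality [Mil68], the space $V=H^1(\widetilde M)$ has a nondegenerate invariant skew form $\omega$, and the image $L$ of $H^1(X)$ is an invariant Lagrangian. Define
$$\mathcal A=\{D\in\operatorname{End}V: DL\subset L\}.$$
This is an algebra, and it is closed under conjugation by $t$. A bivector $\beta\in\bigwedge^2H_1(\widetilde M)$ defines an operator $D_\beta$ by $\omega(D_\beta x,y)=\beta(x,y)$. Since $L=L^\perp$,
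$$D_\beta\in\mathcal A\iff\beta\text{ maps to zero in }\textstyle\bigwedge^2H_1(X).\tag{3.2}$$

**Knot exteriors.** Let $E\subset M$ be homeomorphic to the exterior of a knot $K_E$, and suppose its meridian $\mu$ has *winding number* $w_E=|\phi(\mu)|>0$. The preimage of $E$ in $\widetilde M$ has $w_E$ components, which we call its *lifts*.

For a lift $\widetilde E$, we have $H^1(\widetilde E,\partial\widetilde E)\cong H^1(\widetilde E)$. Extension by zero identifies this space with a nondegenerate subspace of $V$. Let $\Pi_{\widetilde E}$ be the orthogonal projection onto it. Let $\Pi_E$ be the sum of these projections over all lifts, and let $V_E$ be its image. Then
$$\delta_{V_E}(\zeta)=\pm\,\delta_{K_E}(\zeta^{w_E}),$$
where the sign records only the orientation of $E$.

The projection $\Pi_{\widetilde E}$ is the operator of the bivector $\beta_{\widetilde E}=\sum a_i\wedge b_i$, where $a_i,b_i$ is a symplectic basis of a lifted Seifert surface. This bivector is fixed by $t^{w_E}$. Its image in $Z$ is the longitude of $\widetilde E$, up to sign.

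For $z\in Z$, we say that $E$ *meets* $z$ if some lift of $E$ contains a loop in $G_2$ that represents a nonzero rational multiple of $z$.

**Lemma 3.1.** *Let $E\subset M$ be a knot exterior with $\delta_{K_E}\ne0$, and let $z\in Z$ be the longitude of a lift $\widetilde E$.*

*(a) The form $\omega(\Pi_E\,\cdot\,,\cdot)$ has rank at least $w_E$ on $L$. In particular, $\Pi_E\notin\mathcal A$.*

*(b) We have $z\ne0$, and $t^jz\in\mathbb Qz$ only if $w_E\mid j$.*

*Now let $E'\subset M$ be a knot exterior that meets $z$, and that is disjoint from $E$ or contained in $E$.*

*(c) The number $w_{E'}$ divides $w_E$.*

*(d) We have $w_E\le\dim V_{E'}$. Moreover, no $\Pi\in\mathcal A$ satisfies both $\Pi\Pi_E=\Pi_E$ and $\Pi\Pi_{E'}=0$.*

*(e) If $E'$ is disjoint from $E$, and the longitude of one of its lifts is a nonzero multiple of $z$, then $\Pi_E+\Pi_{E'}\in\mathcal A$.*

*Proof.* (a) The orthogonal complement of $C=\Pi_EL$ in $V_E$ is $L\cap V_E$, which is contained in $C$. The rank in question is $\dim C/C^\perp$. The function $\delta_{C/C^\perp}=\delta_{V_E}$ is nonzero at $w_E$ or more points, so this dimension is at least $w_E$.

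The remaining parts use an averaging operation. Let $N$ be $1$ or a prime power, and let $\chi$ be the characteristic polynomial of $t^N$ on $H_2(X)$. By (A2), $\chi(1)\ne0$. Choose a positive multiple $n$ of $w_E$, and in (e) also of $w_{E'}$. Put
$$\operatorname{Av}_N=\chi(t^N)\,\big(1+t^N+\dots+t^{(n-1)N}\big).$$
If $\beta$ maps to zero in $Z$, then $D_{\operatorname{Av}_N\beta}\in\mathcal A$ by (3.1) and (3.2).

Let $\Pi_{\widetilde E,N}$ be the sum of the projections over the $t^N$-orbit of $\widetilde E$. If $f$ is a polynomial with $f(1)\ne0$, then the operator of $\operatorname{Av}_Nf(t^N)\beta_{\widetilde E}$ is a nonzero multiple of $\Pi_{\widetilde E,N}$. Note that $\Pi_{\widetilde E,N}\notin\mathcal A$. Otherwise, summing its conjugates by powers of $t$ would put $\Pi_E$ in $\mathcal A$.

(b) If $z=0$, averaging with $N=1$ contradicts (a). Suppose that $t^jz=uz$ with $w_E\nmid j$. Choose a prime power $N$ that divides $w_E$ but not $j$. Averaging gives
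$$D=\Pi_{t^j\widetilde E,N}-u\,\Pi_{\widetilde E,N}\in\mathcal A,$$
and the two projections here are orthogonal. The sum of the conjugates of $D^2$ by $1,t,\dots,t^{N-1}$ is $(1+u^2)\Pi_E$. This contradicts (a).

(e) Averaging with $N=1$ gives $\Pi_E-u\Pi_{E'}\in\mathcal A$ for some $u\ne0$. The projection $\Pi_E+\Pi_{E'}$ is a polynomial in this operator.

For (c) and (d), let $\widetilde E'$ be a lift that contains a loop representing a nonzero multiple of $z$. Let $\Delta$ be the Alexander polynomial of $K_{E'}$. Consider the classes in $Z$ of the loops in $\pi_1\widetilde E'\cap G_2$, modulo the image of $\bigwedge^2H_1(\widetilde E')$. They span a subquotient of $H_1(\widetilde E')$, compatibly with the action of $t^{w_{E'}}$. Hence $\Delta(t^{w_{E'}})z$ is the image of a bivector on $\widetilde E'$.

Since $\Delta(1)=\pm1$, averaging with any $N$ dividing $w_{E'}$ gives
$$\Pi_{\widetilde E,N}-D\in\mathcal A,\qquad\text{where}\quad D=\Pi_{\widetilde E',N}\,D\,\Pi_{\widetilde E',N}.\tag{3.3}$$

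(d) Take $N=1$. On $L$, the forms of $\Pi_E$ and $D$ agree, so (a) gives $w_E\le\dim V_{E'}$. If $\Pi$ were as stated, then $\Pi(\Pi_E-D)=\Pi_E$ would lie in $\mathcal A$.

(c) Suppose not, and choose a prime power $N$ that divides $w_{E'}$ but not $w_E$. Write $\Pi=\Pi_{\widetilde E,N}$ and $D'=t^{w_E}Dt^{-w_E}$. Since $\Pi$ commutes with $t^{w_E}$, both $A=\Pi-D$ and $B=\Pi-D'$ lie in $\mathcal A$.

The operators $D$ and $D'$ are supported on different $t^N$-orbits of lifts of $E'$, so $DD'=0$. The union of the lifts of $E$ that support $\Pi$ is invariant under $t^N$ and $t^{w_E}$. It therefore contains both orbits or is disjoint from both. In the first case $\Pi=A+B-AB$, and in the second case $\Pi=AB$. Either way $\Pi\in\mathcal A$, a contradiction. ∎

Now suppose that $M$ is cut along tori into Seifert fibered pieces and knot exteriors, the latter again called *leaves*. Assume that $\phi$ is nonzero on each Seifert fiber and that each leaf is adjacent to a Seifert piece.

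On each torus $T$, fix a basis $\mu,\lambda$ with $\phi(\lambda)=0$, and put $w(T)=|\phi(\mu)|$. Assume that $\lambda\in G_2$. Then each of the $w(T)$ lifts of $T$ has a *longitude* in $Z$, and this longitude is fixed by $t^{w(T)}$.

Suppose that the fiber of an adjacent Seifert piece $S$ is a rational multiple of $\mu+x\lambda$. Put $e(S,T)=x$ if $(\mu,\lambda)$ is a positive basis for $\partial S$, and $e(S,T)=-x$ otherwise. If both sides $S,S'$ of $T$ are Seifert pieces, put
$$e(T)=e(S,T)+e(S',T).$$

**Proposition 3.2.** *Let $z$ be as in Lemma 3.1, and suppose that no leaf meets $z$. Let $\nu(T)$ be the number of lifts of $T$ whose longitude is a nonzero multiple of $z$. Then*
$$\sum_T\frac{\nu(T)\,e(T)}{w(T)}=0,$$
*where the sum is over the tori between two Seifert pieces.*

*Proof.* Let $n>0$ be a common multiple of $w_E$ and the values of $\phi$ on the Seifert fibers. Let $W_n$ be the $n$-fold cyclic cover of $W$, with boundary $M_n$ and class $\phi/n$.

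On each Seifert piece, $\phi$ is represented by a fibration with periodic monodromy. The preimage of the piece in $M_n$ is therefore a union of product pieces. The fiber of slope $\mu+x\lambda$ lifts to $\pm\frac n{w(T)}(\mu+x\lambda)$, so each lift of $T$ has twist $n\,e(T)/w(T)$.

Let $\Lambda\subset\Gamma$ be the image of $\pi_1W_n$, and put $C=(G_2/G_3)\cap\mathbb Qz$. Since $t^nz=z$, the subgroup $C$ is central in $\Lambda$. Both $\Lambda$ and $\Lambda/C$ are poly-torsion-free-abelian.

By (A1), $W_n$ is acyclic over $\mathbb Q(t)$. Apply Strebel's lemma [Str74] to the kernel of $\phi$ in $\Lambda$ or $\Lambda/C$. It shows that a square matrix over the rational group ring is injective if its image over $\mathbb Q(t)$ is invertible. So the ranks of the boundary maps do not drop on passing from $\mathbb Q(t)$ to the Ore field of either group. Hence $W_n$ is $L^2$-acyclic over both groups [COT03].

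By (R2), both $\rho$-invariants of $M_n$ equal $-\sigma(W_n)$. Proposition 2.2 now gives the result. ∎

## 4. Proof of the main theorem

We prove a more precise statement.

**Theorem 4.1.** *Consider finitely many knots with nonvanishing signature, each given as a cable of some knot, possibly the unknot. Suppose that their connected sum is topologically slice in an integral homology ball. Then they can be partitioned into pairs $\{J,J'\}$ with the following properties.*

1. *We have $\delta_J+\delta_{J'}=0$, and the products $pq$ of the cabling parameters of $J$ and $J'$ are opposite.*
2. *Suppose that $J=(\epsilon K)_{\mathbf a}$ and $J'=(\epsilon'K)_{\mathbf b}$, where $\delta_K\ne0$, $\epsilon,\epsilon'=\pm1$, and the outermost cablings are the given ones. Then $\mathbf b=\bar{\mathbf a}$ and $\epsilon'=-\epsilon$.*

*Proof.* Let $W$ be the slice disk exterior. Its boundary $M$ is the union of the exteriors of the summands and a piece $\Sigma\times S^1$, where $\Sigma$ is planar and the fiber is the meridian. The exterior of each summand is the union of a cable space and the exterior of its companion.

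We use the meridian and longitude on every torus. The fiber of a $(p,q)$-cable space is $pq\mu+\lambda$ on its outer boundary and $q\mu+p\lambda$ on its inner boundary. Up to one overall sign, the contributions to $e$ are therefore
$$\tfrac1{pq}\ \text{ at the outer boundary},\qquad -\tfrac pq\ \text{ at the inner boundary}.\tag{4.1}$$
The piece $\Sigma\times S^1$ contributes zero. We write $\Pi_J$ for the projection belonging to the exterior of a summand $J$.

**Step 1: pairing the summands.** Take the companion exteriors as leaves. Let $z$ be the longitude of a summand $J$. The exterior of $J$ has winding number $1$, and every leaf has winding number at least $2$. By Lemma 3.1(c), no leaf meets $z$.

The boundary torus of $J$ has $e=1/pq\ne0$. By Proposition 3.2, the longitude of another summand $J'$ is a nonzero multiple of $z$. Lemma 3.1(e) then gives
$$\Pi_J+\Pi_{J'}\in\mathcal A.\tag{4.2}$$

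There is only one such $J'$, since multiplying two projections of the form (4.2) would give $\Pi_J\in\mathcal A$. This defines the partition, and Proposition 3.2 shows that the two products $pq$ are opposite. By (4.2), the image of $\Pi_J+\Pi_{J'}$ contains an invariant Lagrangian, so $\delta_J+\delta_{J'}=0$. This proves (1).

**Step 2: matching the outer layers.** Let $J,J'$ be as in (2), with
$$\mathbf a=((p_i,q_i))_{i=1}^m,\qquad \mathbf b=((p_i',q_i'))_{i=1}^{m'}.$$
Refine the decomposition by cutting the exteriors of $J$ and $J'$ into all their cable spaces and two leaves $E^-$ and $E^+$. These leaves are the exteriors of $\epsilon K$ and $\epsilon'K$, respectively.

In the exterior of $J$ we get tori $T_0,\dots,T_m$, where $T_i$ has winding number $w_i=p_1\cdots p_i$. Define $T_i'$ and $w_i'$ similarly. Put $w=w_m$ and $w'=w'_{m'}$, and assume by symmetry that $w\le w'$. By Lemma 2.1(1), each of these tori bounds the exterior of a knot with nonvanishing signature. For $i<m$, equation (4.1) gives
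$$e(T_i)=\frac1{p_{i+1}q_{i+1}}-\frac{p_i}{q_i},\tag{4.3}$$
with the second term omitted when $i=0$. This number is nonzero because $p_i\nmid q_i$. The same holds for $T_i'$ with $i<m'$.

Let $T$ be one of these tori with $w(T)<w$, and let $z$ be the longitude of one of its lifts. By Lemma 3.1(c), neither $E^-$ nor $E^+$ meets $z$. By Lemma 3.1(d) and (4.2), the exterior of no other summand meets $z$. So Proposition 3.2 applies, and only tori of $J$ and $J'$ can contribute.

If a torus $T^*$ contributes, then Lemma 3.1(b), applied to both $T$ and $T^*$, gives $w(T^*)=w(T)$ and $\nu(T^*)=1$. Since $e(T)\ne0$, the other member of the pair has a torus $T^*$ with
$$w(T^*)=w(T),\qquad e(T^*)=-e(T).$$

It follows that $m'\ge m$, that $w'_i=w_i$ for $i<m$, and that $w'_m\ge w$. Induction using (4.3) now gives
$$(p_i',q_i')=(p_i,-q_i)\ \text{ for } i<m,\qquad p_m'q_m'=-p_mq_m,\qquad p_m\le p_m'.\tag{4.4}$$

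**Step 3: the case $m'=m$.** Expand $\delta_J+\delta_{J'}=0$ using (2.1). By (4.4), the terms from the first $m-1$ cablings cancel, leaving
$$\epsilon\,\delta_K(\zeta^{p_m})+\delta_{p_m,q_m}(\zeta)=-\epsilon'\,\delta_K(\zeta^{p_m'})+\delta_{p_m',-q_m'}(\zeta).$$
Lemma 2.1(2) gives $(p_m',q_m')=(p_m,-q_m)$ and $\epsilon'=-\epsilon$, as required.

**Step 4: the case $m'>m$ does not occur.** Suppose that $m'>m$. Then
$$w\le w'_{m'-1}<w'.$$
Take copies $W_1,\dots,W_s$ of $W$, where $s\ge2$. For each $j<s$, glue $E^+\subset\partial W_j$ to $E^-\subset\partial W_{j+1}$, using their identifications with the exterior of $K$. Orient the resulting manifold $\widehat W$ so that $W_s$ has the orientation of $W$.

Choose nonzero integers $u_1,\dots,u_s$ with greatest common divisor $1$ such that the classes $u_j\phi$ agree on the overlaps. Then
$$|u_j|\,w'=|u_{j+1}|\,w.$$
These classes define a homomorphism $\hat\phi$ that is surjective on $\pi_1\partial\widehat W$.

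We claim that $(\widehat W,\hat\phi)$ is admissible. Condition (A1) follows from the Mayer–Vietoris sequence. The same sequence shows that every eigenvalue on $H_2$ of the new cover has a power which is either an eigenvalue on $H_2(X)$ or a root of $\Delta_K$. No root of unity of order $1$ or of prime power order is a root of $\Delta_K$, so (A2) holds.

The boundary of $\widehat W$ inherits a decomposition into Seifert pieces and leaves. The boundaries of the glued leaves become tori between two cable spaces. Their longitudes still lie in $G_2$, since they bound Seifert surfaces in $\widehat W$. From now on we apply Section 3 to $\widehat W$.

Let $T$ be the torus $T'_{m'-1}$ in $\partial W_s$. It bounds the exterior of a cable of $\epsilon'K$ in $\partial\widehat W$, and
$$w(T)=|u_s|\,w'_{m'-1}\ge|u_s|\,w.$$
Let $z$ be the longitude of one of its lifts. We check that no leaf meets $z$ when $s$ is large.

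- By Step 1, in $W$ the sum of the projections of the summands other than $J,J'$ lies in $\mathcal A$. By (3.2), its bivector vanishes in $\bigwedge^2H_1(X)$. Push this forward from every copy of $X$ in the new cover. We find that the sum $\Pi$ of the projections of these summands, over all the $W_j$, lies in the new algebra. Lemma 3.1(d), applied to $1-\Pi$, shows that none of their exteriors meets $z$.

- The leaf $E^+\subset\partial W_s$ has winding number greater than $w(T)$. It does not meet $z$, by Lemma 3.1(c).

- If the leaf $E^-\subset\partial W_1$ meets $z$, then Lemma 3.1(d) gives $|u_s|\,w\le|u_1|\,w\deg\Delta_K$. This fails for large $s$, since $|u_s/u_1|=(w'/w)^{s-1}$.

Thus Proposition 3.2 applies, and only tori coming from the copies of $J$ and $J'$ can contribute. By Lemma 3.1(b), the winding number of a contributing torus is a multiple of $w(T)$.

Let $T^\dagger$ be the torus along which $\partial W_{s-1}$ meets $\partial W_s$ in $\partial\widehat W$. It has winding number $|u_s|w$. Apart from $T$ and $T^\dagger$, every torus under consideration has winding number less than $|u_s|w$.

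We have $\nu(T)=1$ and $e(T)\ne0$, so $T^\dagger$ must contribute. Hence $w(T^\dagger)=w(T)$, and $\nu(T^\dagger)=1$ by Lemma 3.1(b). Therefore
$$e(T)+e(T^\dagger)=0.$$

The equality of the winding numbers forces $m'=m+1$ and $p_m'=p_m$. By (4.4), we also have $q_m'=-q_m$. Write $(p,q)=(p'_{m+1},q'_{m+1})$. Then (4.1) gives
$$e(T)=\frac1{pq}+\frac{p_m}{q_m},\qquad e(T^\dagger)=-\frac{p_m}{q_m}\pm\frac pq,$$
where the sign depends on the orientation of $W_{s-1}$. Their sum is $(1\pm p^2)/pq$, which is nonzero. This contradiction completes the proof. ∎

We now return to the results stated in the introduction.

**Theorem 1.1.** *If $K$ has nonvanishing signature, then the knots $K_{\mathbf a}$ are linearly independent in the topological concordance group.*

*Proof.* Suppose that a nontrivial combination $\sum n_{\mathbf a}K_{\mathbf a}$ is slice. Its summands are the knots $K_{\mathbf a}$ with $n_{\mathbf a}>0$ and the knots $(-K)_{\bar{\mathbf a}}$ with $n_{\mathbf a}<0$. All of them have nonvanishing signature, by Lemma 2.1(1). By Theorem 4.1(2), some $K_{\mathbf a}$ is paired with $(-K)_{\bar{\mathbf a}}$. Then $n_{\mathbf a}$ is both positive and negative, which is impossible. ∎

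*Proof of Corollary 1.2.* Consider a slice combination of members of $\mathcal K$, their iterated cables, and nontrivial iterated torus knots.

Away from the roots of unity, the jump function of $K_{\mathbf a}$ is $\delta_K(\zeta^w)$, where $w=p_1\cdots p_m$, and iterated torus knots contribute nothing. For different members of $\mathcal K$, these functions have disjoint supports by hypothesis. For a fixed $K$, they are linearly independent as $w$ ranges over the positive integers. To see this, look at the smallest positive argument in the support for the largest $w$ that occurs. Hence each member of $\mathcal K$ itself has coefficient zero.

The remaining summands are cables with nonvanishing signature, by Lemma 2.1(1). By Theorem 4.1(1), an iterated cable of $\pm K$ can only be paired with another iterated cable of $\pm K$. As in the preceding proof, all such coefficients vanish. ∎

*Proof of Corollary 1.3.* Part (1) is a special case of Theorem 1.1.

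For (2), suppose that a positive multiple of the knot is slice. Discard any trivial summands and apply Theorem 4.1. By part (2) of that theorem, a copy of $K_{p,q_1}$ cannot be paired with $K_{p,q_1}$ or $-K_{p,q_2}$. It is therefore paired with a torus knot, which by part (1) is $T_{p,-q_1}$. Then (2.1) gives $\delta_K=0$, a contradiction. ∎

## 5. Proof of Proposition 2.2

We first cut $Y$ into closed manifolds whose invariants can be compared separately.

Replace each torus between two product pieces by two parallel copies. We regard the region between the copies as a new piece, called a *collar*. Every torus $T$ now has exactly one product side, with fiber $h$.

Let $F$ be a once-punctured torus, and put $R_T=F\times S^1$. Identify $\partial R_T$ with $T$ by sending $\partial F$ to $\lambda_T$ and the circle factor to $h$. Form
$$N=Y\times[0,1]\ \cup\ \bigcup_TR_T\times[-1,1],$$
attaching $\partial R_T\times[-1,1]$ to a neighborhood of $T$ in $Y\times\{1\}$. This is a cobordism from $Y$ to a disjoint union of closed manifolds $\widehat S$, one for each piece $S$. Each $\widehat S$ is obtained by filling the boundary tori of $S$ with the corresponding $R_T$.

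Put $B_T=\pi_1R_T$ if $\psi(\lambda_T)\neq1$, and put $B_T=\pi_1R_T/\pi_1F=\mathbb Z$ otherwise. Since $\Lambda$ is torsion-free and $\phi(h)=1$, the maps from $\pi_1T$ to $B_T$ and to $\Lambda$ have the same kernel. Amalgamate each $B_T$ to $\Lambda$ along the image of $\pi_1T$. The resulting group contains $\Lambda$, and $\psi$ extends to a map from $\pi_1N$ to this group. The class $\phi$ also extends, vanishing on each $\pi_1F$. We extend $\psi'$ in the same way, starting from $\Lambda/C$.

Each $R_T$ and each $T$ has a circle factor whose image has infinite order, so all of them are $L^2$-acyclic. Hence $(N,Y)$ is $L^2$-acyclic for both extensions. By (R2),
$$\rho(Y,\psi)-\rho(Y,\psi')=\sum_S\big(\rho(\widehat S,\psi)-\rho(\widehat S,\psi')\big).\tag{5.1}$$
We evaluate the summand for each kind of piece.

*Product pieces.* Here $\widehat S=\widehat\Sigma\times S^1$, and both kernels lie in $\ker\phi=\pi_1\widehat\Sigma$. Reflection of the circle factor reverses orientation and preserves both kernels. By (R1), both invariants vanish.

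*Leaves.* Let $T=\partial S$. By the normal form theorem for amalgams, the image of $\pi_1\widehat S$ is the amalgam of $\psi(\pi_1S)$ and $B_T$ over $\psi(\pi_1T)$. The analogous statement holds for $\psi'$. Since $\psi(\pi_1S)\cap C=1$, the two kernels agree, and the summand is zero by (R1).

*Collars.* Here $\widehat S$ is a union $Y_k$ of two copies of $F\times S^1$, and it depends only on the twist $k$. By the normal form theorem again, $\psi$ is injective on $\pi_1Y_k$ if $\psi(\lambda_T)\ne1$. Otherwise it has the same kernel as $\phi$. The same holds for $\psi'$. So the summand is zero unless $\psi(\lambda_T)\in C\smallsetminus\{1\}$, in which case it equals
$$d(k)=\rho(Y_k,\mathrm{id})-\rho(Y_k,\phi).$$

It remains to show that $d(k)=\kappa k$ with $\kappa=\pm\frac13$. Let $Q_k$ be the torus bundle obtained from one product piece over an annulus by gluing its two ends with twist $k$. It can also be obtained from two such pieces, glued cyclically with twists $k_1$ and $k_2$, whenever $k_1+k_2=k$.

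Apply (5.1) to both descriptions, with $\psi$ the identity and $C=\langle\lambda\rangle$. We get
$$\rho(Q_k,\mathrm{id})-\rho(Q_k,\psi')=d(k)=d(k_1)+d(k_2).$$
Thus $d$ is linear. The manifold $Q_k$ bounds a disk bundle over the torus, and $\psi'$ extends to an isomorphism from its fundamental group to $\mathbb Z^2$. This disk bundle is $L^2$-acyclic, so $|\rho(Q_k,\psi')|\le1$.

Finally, for $A\in SL_2(\mathbb Z)$, let $f(A)$ be the invariant $\rho(\,\cdot\,,\mathrm{id})$ of the torus bundle with monodromy $A$. A torus bundle over a pair of pants is $L^2$-acyclic and has $\pi_1$-injective boundary. By (R1) and (R2), the coboundary of $f$ is therefore Meyer's signature cocycle, up to sign.

Since $\operatorname{Hom}(SL_2(\mathbb Z),\mathbb R)=0$, the function $f$ equals Meyer's function, up to sign. That function takes the value $\pm(\operatorname{sgn}k-k/3)$ on the $k$th power of a Dehn twist [Mey73, KM94]. Hence $d(k)=\pm k/3+O(1)$, and linearity gives $d(k)=\pm k/3$. ∎

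## References

[Bak16] K. L. Baker, *A note on the concordance of fibered knots*, J. Topol. 9 (2016), 1–4.

[CG83] A. Casson and C. McA. Gordon, *A loop theorem for duality spaces and fibred ribbon knots*, Invent. Math. 74 (1983), 119–137.

[CG86] A. Casson and C. McA. Gordon, *Cobordism of classical knots*, Progr. Math. 62 (1986), 181–199.

[CKP23] A. Conway, M. H. Kim and W. Politarczyk, *Nonslice linear combinations of iterated torus knots*, Algebr. Geom. Topol. 23 (2023), 765–802.

[COT03] T. Cochran, K. Orr and P. Teichner, *Knot concordance, Whitney towers and $L^2$-signatures*, Ann. of Math. 157 (2003), 433–519.

[CW03] S. Chang and S. Weinberger, *On invariants of Hirzebruch and Cheeger–Gromov*, Geom. Topol. 7 (2003), 311–319.

[DPR18] C. W. Davis, J. Park and A. Ray, *Linear independence of cables in the knot concordance group*, arXiv:1806.06225.

[HKL12] M. Hedden, P. Kirk and C. Livingston, *Non-slice linear combinations of algebraic knots*, J. Eur. Math. Soc. 14 (2012), 1181–1208.

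[HP25] J. Hom and J. Park, *Ribbon knots and iterated cables of fibered knots*, arXiv:2507.20455.

[HP26] J. Hom and J. Park, *Ribbon concordance and cabling*, arXiv:2608.06625.

[KM94] R. Kirby and P. Melvin, *Dedekind sums, $\mu$-invariants and the signature cocycle*, Math. Ann. 299 (1994), 231–267.

[Lit79] R. A. Litherland, *Signatures of iterated torus knots*, Lecture Notes in Math. 722 (1979), 71–84.

[LM83] C. Livingston and P. Melvin, *Algebraic knots are algebraically dependent*, Proc. Amer. Math. Soc. 87 (1983), 179–180.

[Mat77] T. Matumoto, *On the signature invariants of a non-singular complex sesqui-linear form*, J. Math. Soc. Japan 29 (1977), 67–71.

[Mey73] W. Meyer, *Die Signatur von Flächenbündeln*, Math. Ann. 201 (1973), 239–264.

[Mil68] J. Milnor, *Infinite cyclic coverings*, Conference on the Topology of Manifolds (1968), 115–133.

[Miy94] K. Miyazaki, *Nonsimple, ribbon fibered knots*, Trans. Amer. Math. Soc. 341 (1994), 1–44.

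[Str74] R. Strebel, *Homological methods applied to the derived series of groups*, Comment. Math. Helv. 49 (1974), 302–332.

[Zha23] C. Zhang, *D invariants obstruction to sliceness of a class of algebraically slice knots*, arXiv:2311.06944.
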